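\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Mod $\ell$ local systems on curves with no arithmetic lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a hyperbolic curve over a number field, and $\ell$ a prime. We show that the geometric fundamental group of $X$ has irreducible representations over $\overline{\F}_\ell$ which are not the reduction of any arithmetic $\ell$-adic representation. They can be taken of rank two unless $X$ is the thrice-punctured line. Thus de Jong's lifting theorem for curves over finite fields fails for every hyperbolic curve in characteristic zero.

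The obstruction is local at an auxiliary prime $p$, which may be a prime of good reduction, and it is given by a Gauss sum.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $X$ be a smooth, geometrically connected curve over a field $k$, and let $\ell$ be a prime invertible in $k$. A continuous representation
$$\rho:\pi_1(X_{\bar k})\to GL_r(\overline{\Z}_\ell)$$
is \emph{arithmetic} if $\rho\otimes\overline{\Q}_\ell$ extends continuously to $\pi_1(X_{k'})$ for some finite extension $k'/k$. This paper concerns the following lifting problem: is every continuous irreducible representation
$$\bar\rho:\pi_1(X_{\bar k})\to GL_r(\overline{\F}_\ell)$$
the reduction of an arithmetic one?

If $k$ is finite and $\ell>2$, the answer is yes. This follows from work of de Jong \cite{dJ01} and Gaitsgory \cite{Gai}, and the arithmetic lifts are even Zariski dense in the deformation space of $\bar\rho$ \cite[Theorem A]{EK}. We answer the question for all curves over finitely generated fields of characteristic zero.

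\subsection{Main results}
Write $\chi(X)$ for the Euler characteristic of $X_{\bar k}$, so that $X$ is hyperbolic if $\chi(X)<0$.

\begin{theorem}\label{main}
Let $k$ be a finitely generated field of characteristic zero, $X/k$ a hyperbolic curve, and $\ell$ any prime. Suppose that one of the following holds:
\begin{enumerate}
\item $r=2$ and $X_{\bar k}\not\simeq\PP^1\setminus\{0,1,\infty\}$;
\item $r\geq 2$ and $\chi(X)\leq -2$;
\item $r=4$ and $X_{\bar k}\simeq\PP^1\setminus\{0,1,\infty\}$.
\end{enumerate}
Then there are infinitely many irreducible representations $\pi_1(X_{\bar k})\to GL_r(\overline{\F}_\ell)$, distinct up to twist, which have no arithmetic lift.
\end{theorem}

No condition is placed on the coefficient field of the lift, on its determinant or local monodromy, or on the extension $k'$. The exception in (1) is necessary (Example \ref{tripod}). Theorem \ref{main} is deduced from a local statement.

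\begin{theorem}\label{main-local}
The conclusion of Theorem \ref{main} also holds if $k$ is a finite extension of $\Q_p$, with $p$ odd and $p\neq\ell$.
\end{theorem}

Theorem \ref{main-local} includes curves with good reduction. This does not conflict with the results over finite fields, because our representations do not factor through the fundamental group of the special fiber.

A curve which is not hyperbolic has abelian geometric fundamental group, and a character has a lift of finite order. Moreover, any $\bar\rho$ has finite image, and so extends to $\pi_1(X_{k'})$ for some $k'$. Hence we have:

\begin{corollary}
Let $k$ and $\ell$ be as in either theorem, and let $X/k$ be any smooth, geometrically connected curve. The following are equivalent:
\begin{enumerate}
\item $X$ is hyperbolic;
\item for some finite $k'/k$ there is a geometrically irreducible representation $\pi_1(X_{k'})\to GL_r(\overline{\F}_\ell)$ which does not lift to characteristic zero over any finite extension of $k'$.
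\end{enumerate}
\end{corollary}

Over a finitely generated field, irreducible local systems of geometric origin are arithmetic \cite[\S3.1]{Litt}. So the representations in Theorem \ref{main} are not reductions of local systems of geometric origin.

\subsection{Outline of the proof}
We describe the case $r=2$. We construct $\bar\rho$ by gluing on the $p$-adic analytification of $X$.

\emph{Step 1 (Section \ref{disc-section}).} We study a disc carrying a $\mu_p$-torsor with reduction $y^p-y=w^2$. On this disc there is an irreducible local system of rank two which splits into two characters near the boundary. It is lifted from a rigid Fourier transform in characteristic $p$. We determine all arithmetic lifts of its reduction mod $\ell$. In each of them, Frobenius acts on the ratio of the two boundary characters by $q^{1/2}/g$, up to a root of unity, where $g$ is a Gauss sum.

\emph{Step 2 (Section \ref{character-section}).} A class $c\in H^1(Y,\Z_p(1))$ on a curve $Y$ determines a differential form $\omega_c$. For $n\gg0$, the character $c\bmod p^n$ has a disc as in Step 1 around each simple zero of $\omega_c$. A dimension count shows that finitely many small discs carry all of its cohomology. Outside these discs, certain direct sum decompositions mod $\ell$ therefore persist in \emph{every} lift.

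\emph{Step 3 (Section \ref{applications-section}).} We take $Y$ to be a double cover of $X$, push a character down to $X$, and replace it on one disc by the local system of Step 1. In any lift, the two boundary characters extend over the complement of the discs, where the covering involution exchanges them. If the lift is arithmetic, this forces $g^2/q$ to be a root of unity. Stickelberger's theorem lets us exclude this for all lifts at once.

\subsection{Comparison with earlier work}
Litt \cite{Litt} proved that semisimple arithmetic representations are $\ell$-adically discrete. This obstructs lifting modulo high powers of $\ell$. It does not give a representation mod $\ell$ without arithmetic lifts, since it holds equally over finite fields.

The closest earlier result is due to Landesman and Litt \cite[\S9.2]{LL}. On the \emph{generic} curve of genus $g$, arithmetic representations of rank less than $\sqrt{g+1}$ have finite image, and Jordan's theorem then gives residual representations with no arithmetic lift. Their argument uses the mapping class group. It does not apply to a prescribed curve over a number field, to small genus, or to large rank. Theorem \ref{main} has none of these restrictions.

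Wiljanen \cite{Wil} recently posed the general problem of lifting residual representations of arithmetic fundamental groups. He proves that representations of geometric fundamental groups lift for $\ell\gg0$, and he treats arithmetic fundamental groups over local fields when the geometric fundamental group is finite. To our knowledge, no obstruction was known for curves with good reduction over a $p$-adic field.

Several of our tools are borrowed. The observation that $\mu_{p^n}$-torsors acquire Artin--Schreier reduction near the zeros of a differential is used by Lepage \cite{Lep} to prove resolution of nonsingularities. The rigidity criterion in Section \ref{disc-section} is Katz's \cite{KatzRLS}, and the Gauss sum comes from Laumon's stationary phase formula \cite{Lau}. The sheaf to which we apply them is the analogue of Weber's equation, which is the local model at a double turning point in exact WKB analysis.

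\subsection{Notation}
From now on $p$ is odd and $\ell\neq p$. We let $K$ be a finite extension of $\Q_p(\mu_p)$, with ring of integers $\mathcal O$, residue field $\F_q$ and Galois group $G_K$, and we let $C$ be the completion of $\overline K$. We let $\Lambda$ be the ring of integers of a finite extension of $\Q_\ell$, with maximal ideal $\mathfrak m$ and residue field $\F$. Both $K$ and $\Lambda$ will be enlarged as needed. We fix embeddings of $\overline\Q$ in $C$ and in $\overline\Q_\ell$, so that a $\mu_m$-torsor defines a $\Lambda$-valued character. We use the same symbol for a character and its reduction.

We write $\alpha\sim\beta$ if $\alpha/\beta$ is a root of unity, and $\alpha^{\deg}$ for the unramified character sending geometric Frobenius to $\alpha$. For $a\in\Z_{(p)}/\Z$, we let $\cK_a$ be the Kummer character attached to $w^a$, where $w$ is the coordinate on $\mathbb G_m$. The smooth compactification of a curve $Y$ is $\overline Y$, and $\partial Y=\overline Y\setminus Y$.

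\section{Preliminaries on analytic local systems}\label{prelim-section}
\subsection{Generalities}
Analytic spaces are Berkovich spaces, over $C$ unless a subscript $K$ appears. By $\pi_1$ we mean the profinite group classifying finite \'etale covers. A local system is a continuous representation of this group, and $H^0,H^1$ denote its cohomology.

Let $Z$ be connected and defined over a finite extension of $K$. A $\Lambda$-local system $V$ on $Z$ is \emph{arithmetic} if, after enlarging $K$ and $\Lambda$, $V[1/\ell]$ comes from a local system on $Z_K$. We call a local system \emph{moderate} if its geometric monodromy group has order prime to $p$. A $\Lambda$-local system is moderate if and only if its reduction is.

We use the following standard facts.
\begin{enumerate}[label=(P\arabic*)]
\item\label{glue} Finite \'etale covers glue along open covers. So local systems glue, and there is a Mayer--Vietoris sequence in degrees $\leq1$.
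\item\label{RET} If $U$ is a smooth algebraic curve over $K$ or $C$, then $U$ and $U^{\an}$ have the same finite \'etale covers \cite{Lut,Ram}.
\item\label{galois} If $Z_K$ is geometrically connected, then $\pi_1(Z)\to\pi_1(Z_K)\to G_K\to1$ is exact \cite[\S2]{dJ95}.
\item\label{tame} Over $C$, the maximal prime-to-$p$ quotient of $\pi_1$ is trivial for an open disc. For an annulus or a punctured disc it is $\prod_{\ell'\neq p}\Z_{\ell'}(1)$, given by the Kummer covers \cite[\S6.3]{Ber}.
\end{enumerate}
By \ref{galois} and \ref{tame}, restriction from a punctured disc to a concentric annulus is an equivalence on moderate local systems, both over $C$ and over $K$. Over $C$ it preserves $H^0$ and $H^1$.

\subsection{Two lemmas}
\begin{lemma}\label{split}
Let $V$ be a $\Lambda$-local system on a connected space $Z$, with $V/\mathfrak mV=\bar V_1\oplus\bar V_2$. Suppose that $H^0$ and $H^1$ vanish for both $\Hom(\bar V_1,\bar V_2)$ and $\Hom(\bar V_2,\bar V_1)$. Then the decomposition lifts uniquely to $V=V_1\oplus V_2$. If $V[1/\ell]$ is extended to $Z_K$, then after enlarging $K$ the decomposition extends as well.
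\end{lemma}
\begin{proof}
If the representation is block diagonal mod $\mathfrak m^j$, its off-diagonal blocks mod $\mathfrak m^{j+1}$ are $1$-cocycles. They are coboundaries, so we may remove them by conjugating by a matrix congruent to $1$ mod $\mathfrak m^j$. In the limit we obtain the decomposition.

There are no nonzero maps between $V_1$ and $V_2$, since there are none mod $\mathfrak m$. So the projectors are central idempotents of $\operatorname{End}_{\pi_1(Z)}(V[1/\ell])$. Commuting idempotents which agree mod $\mathfrak m$ are equal, which gives uniqueness. Finally, $G_K$ acts continuously on this algebra by \ref{galois}, and an open subgroup fixes its finitely many central idempotents.
\end{proof}

\begin{lemma}\label{rank-one}
Let $U_K$ be a smooth, geometrically connected algebraic curve and $M$ a rank one $\Lambda$-local system on $U_K$. For $y,y'\in U(K)$, the character $M_y\otimes M_{y'}^{-1}$ of $G_K$ has finite order.
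\end{lemma}
\begin{proof}
We may replace $M$ by a power, so assume that its image is pro-$\ell$. Its geometric monodromy at a puncture is a character of $\Z_\ell(1)$ fixed by an open subgroup of $G_K$, and hence has finite order. After taking a further power, we may assume that $U$ is proper.

Let $J$ be its Jacobian. The geometric restriction of $M$ is a $G_K$-invariant character of $T_\ell J$. The character $M_y\otimes M_{y'}^{-1}$ is its composition with a cocycle representing, up to sign, the Kummer class of $y-y'$ in $H^1(K,T_\ell J)$. This class is torsion, because $J(K)$ has a pro-$p$ subgroup of finite index.
\end{proof}

\section{Local systems on a wildly ramified disc}\label{disc-section}
\subsection{The basic character}
Let $\lambda=\zeta_p-1$ and $R=|\lambda|^{-1/4}$. Set
$$D=\{|w|<R\},\qquad B=\{|w|\leq1\},\qquad A=D\setminus B,\qquad D^*=D\setminus\{0\}.$$
For $e\in\{1,2\}$, let $\theta_e$ be the character of order $p$ on $D_K$ given by the $p$-th roots of $1+\lambda^pw^e$.

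We need an integral model of this torsor. Let $T$ be the affine curve over $\mathcal O$ with equation
$$w^e=\frac{(1+\lambda y)^p-1}{\lambda^p}.$$
The right side is monic and integral, and it reduces to $y^p-y$. So $T$ is the complement of a section $\infty$ in a smooth projective curve over $\mathcal O$. The group $G=\mu_p$ acts on $T$ by multiplying $1+\lambda y$, with quotient map $w:T\to\A^1$. Over $D$ this map is the torsor defining $\theta_e$. On the special fiber it is the Artin--Schreier cover defining $\cL_\psi(w^e)$, for a nontrivial character $\psi$ of $\F_p$ which we now fix.

Let $s$ be a parameter along $\infty$. Then $w$ is $s^{-p}$ times a unit of $\mathcal O[[s]]$. So the preimage of $\{|w|>1\}$ in $T^{\an}$ is the punctured disc $\Delta^*=\{0<|s|<1\}$, and the preimage $\tilde A$ of $A$ is a concentric annulus in $\Delta^*$. Writing $\tilde D$ for the preimage of $D$, we have
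\begin{equation}\label{cover}
T^{\an}=\tilde D\cup\Delta^*,\qquad \tilde D\cap\Delta^*=\tilde A.
\end{equation}

\begin{lemma}\label{local-cohomology}
Let $\cN$ be a moderate $\F$-local system on $D^*$, and let $\theta=\theta_e^{\pm1}$. Then
$$H^0(A,\theta\otimes\cN)=H^1(A,\theta\otimes\cN)=0,\qquad \dim H^1(D^*,\theta\otimes\cN)=e\cdot\operatorname{rank}\cN.$$
\end{lemma}
\begin{proof}
As $|G|$ is invertible in $\F$, the cohomology of $\theta\otimes\cN$ is a nontrivial isotypic part of the cohomology of $\cN$ on the $G$-cover. On prime-to-$p$ fundamental groups, $\tilde A\to A$ induces multiplication by $\pm p$, which is an isomorphism. So $H^i(A,\cN)=H^i(\tilde A,\cN)$ for $i=0,1$, and $G$ acts trivially on these groups. This proves the first assertion.

By \ref{tame}, $\cN$ extends to a moderate local system on $\mathbb G_m$. Let $T^*$ and $\tilde D^*$ be the loci $w\neq0$ in $T_C$ and $\tilde D$. Restriction from $\Delta^*$ to $\tilde A$ is bijective on $H^0$ and $H^1$. Hence \eqref{cover} gives a $G$-equivariant isomorphism
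$$H^1(T^*,\cN)\simeq H^1(\tilde D^*,\cN).$$
Let $U_0\subset\mathbb G_m$ be the complement of the $e$ roots of $1+\lambda^pw^e$. The inertia groups at these roots act on $\theta\otimes\cN$ by nontrivial scalars of order $p$. So the relevant isotypic part of $H^1(T^*,\cN)$ is $H^1(U_0,\theta\otimes\cN)$. Here $H^0$ vanishes and $\chi(U_0)=-e$, which gives the dimension.
\end{proof}

\subsection{A rigid sheaf in characteristic $p$}
For the rest of this section $e=2$ and $\theta=\theta_2$. Let $a\in\Z_{(p)}/\Z$ be nonzero, with $(q-1)a=0$. Over $\F_q$, the sheaf $\cK_a$ is $\cL_\kappa$ for a character $\kappa$ of $\F_q^\times$ of the same order as $a$. Extend $\psi$ to $\F_q$ by the trace, and write $g(a)=\sum_t\kappa(t)\psi(t)$.

\begin{lemma}\label{fourier}
There is a geometrically irreducible lisse $\overline\Q_\ell$-sheaf $\cF_a$ of rank two on $\A^1_{\F_q}$ whose restriction to $\F_q((1/w))$ is
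$$\left(\cL_\psi(w^2)\otimes\cK_a\otimes\alpha^{\deg}\right)\oplus\left(\cK_{-a}\otimes\beta^{\deg}\right),\qquad\alpha\sim q^{1/2},\quad\beta\sim g(a).$$
Any lisse sheaf on $\A^1_{\overline\F_q}$ with the same inertia representation at $\infty$ is geometrically isomorphic to $\cF_a$.
\end{lemma}
\begin{proof}
For $b,c\in\F_q^\times$, let $\cF(\kappa,b,c)$ be the Fourier transform with trace function
$$w\mapsto-\sum_t\kappa(t)\psi(bt^2+ctw).$$
It is lisse of rank two on $\A^1$ and geometrically irreducible \cite[\S7.3]{KatzESDE}. By stationary phase \cite[2.3.3.1, 2.5.3.1]{Lau}, the point $t=0$ contributes to its local representation at $\infty$ a summand $\cK_{-a}\otimes\beta^{\deg}$, with $\beta\sim g(a)$.

Put $\cF_a=\cF(\kappa,-1,2)$ and $g_2=\sum_x\psi(x^2)$. Since $g_2\psi(-u^2)=\sum_x\psi(x^2+2xu)$, we have
$$\psi(-w^2)\sum_t\kappa(t)\psi(-t^2+2tw)=\gamma\sum_x\kappa^{-1}(x)\psi(x^2-2xw),\qquad\gamma=\frac{\kappa^{-1}(2)g(a)}{g_2}.$$
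By Hasse--Davenport, the same identity holds over $\F_{q^j}$ with $\gamma^j$ in place of $\gamma$. By Chebotarev,
$$\cF_a\otimes\cL_\psi(-w^2)\simeq\cF(\kappa^{-1},1,-2)\otimes\gamma^{\deg}.$$
Stationary phase for the right side gives the other summand, with $\alpha\sim\gamma g(-a)\sim q^{1/2}$.

Now let $\cF'$ have the same inertia representation, and let $j:\A^1\to\PP^1$ be the inclusion. At $\infty$, the sheaf $\mathcal H=\Hom(\cF_a,\cF')$ has Swan conductor $4$ and two-dimensional inertia invariants. By the Grothendieck--Ogg--Shafarevich formula, $\chi(\PP^1,j_*\mathcal H)=4-4+2>0$. So $H^0$ or $H^2$ is nonzero. Thus there is a nonzero map between $\cF_a$ and $\cF'$ in one direction, and it is an isomorphism as $\cF_a$ is irreducible.
\end{proof}

\subsection{Arithmetic lifts on the disc}
Let $\cF$ be a lisse $\Lambda$-sheaf on $\A^1_{\F_q}$ whose pullback to $T_{\F_q}$ is tame at $\infty$. Tame local systems on $T_{\F_q}$ lift uniquely and functorially to $T$ \cite[XIII.2]{SGA1}. The lift of $\cF|_{T_{\F_q}}$ is therefore $G$-equivariant. Its restriction to $\tilde D_K$ descends to a local system on $D_K$, which we call $\cF^\natural$. In the same way, a sheaf over $\overline\F_q$ gives a local system on $D$.

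By Abhyankar's lemma, tame local systems on $\mathcal O[[s]][1/s]$ and on $\F_q((s))$ are the same, $G$-equivariantly. So $\cF^\natural|_{A_K}$ is determined by the local representation of $\cF$ at $\infty$. Under this correspondence $\cL_\psi(w^2)$ goes to $\theta$, while $\cK_a$ and $\alpha^{\deg}$ go to the characters of the same name.

Choose a lattice in $\cF_a$ and set $\cW_a=\cF_a^\natural$. Then
\begin{equation}\label{boundary}
\cW_a|_{A_K}=\left(\theta\otimes\cK_a\otimes\alpha^{\deg}\right)\oplus\left(\cK_{-a}\otimes\beta^{\deg}\right),\qquad \alpha/\beta\sim q^{1/2}/g(a).
\end{equation}
This holds integrally, since wild inertia separates the two characters mod $\mathfrak m$. Let $\overline\cW_a$ be the reduction of $\cW_a$, viewed on $D$.

\begin{prop}\label{local-lifts}
Suppose that the order of $a$ is not a power of $\ell$.
\begin{enumerate}
\item $\overline\cW_a$ is absolutely irreducible.
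\item If $V$ is an arithmetic lift of $\overline\cW_a$, then $V[1/\ell]\simeq\cW_b[1/\ell]$ on $D$, for some $b$ such that $b-a$ has $\ell$-power order.
\end{enumerate}
\end{prop}
\begin{proof}
If $\overline\cW_a$ were reducible, some character of $\pi_1(D)$ would restrict to $\cK_{-a}$ mod $\mathfrak m$ on $A$. This is a nontrivial character of order prime to $p$, contradicting \ref{tame}. This proves (1).

For (2), we first show that $V$ comes from characteristic $p$. The pullback of $V$ to $\tilde D$ is moderate on $\tilde A$, since its reduction is. By \eqref{cover} and \ref{RET}, it extends uniquely to a $G$-equivariant local system $\tilde V$ on $T_C$ which is moderate on $\Delta^*$. By uniqueness, $\tilde V/\mathfrak m$ is the generic fiber of the lift of $\cF_a/\mathfrak m$ to $T$.

Let $T'\to T$ be the tame Galois cover which trivializes the latter. After extending scalars, $T'$ is the complement of an \'etale divisor in a smooth projective relative curve. The monodromy of $\tilde V$ on $T'_C$ is pro-$\ell$, and specialization is an isomorphism on the pro-$\ell$ fundamental group of $T'$. The specialization maps for $T$ and $T'$ have the same kernel. So $\tilde V$ factors through the surjection $\pi_1(T_C)\to\pi_1^{\mathrm{tame}}(T_{\overline\F_q})$. By $G$-equivariance, $V=(\cF')^\natural$ for a lisse sheaf $\cF'$ on $\A^1_{\overline\F_q}$ lifting $\cF_a/\mathfrak m$.

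Wild inertia at $\infty$ is pro-$p$, so it acts on $\cF'$ by the same two distinct characters as on $\cF_a$. The inertia representation of $\cF'$ is thus $(\cL_\psi(w^2)\otimes\nu)\oplus\nu'$, with $\nu,\nu'$ tame. The sheaf $\det\cF'\otimes\cL_\psi(-w^2)$ is lisse on $\A^1$ and tame at $\infty$, so $\nu\nu'=1$.

Now $\nu'$ is the unique moderate summand of $V|_A$. As $V$ is arithmetic, $\nu'$ is fixed by an open subgroup of $G_K$, acting through the cyclotomic character. Hence $\nu'$ has finite order. So $\nu'=\cK_{-b}$, and $b-a$ has $\ell$-power order because $\cK_b\equiv\cK_a$ mod $\mathfrak m$. Lemma \ref{fourier} now gives $\cF'[1/\ell]\simeq\cF_b$.
\end{proof}

\section{Characters of large $p$-power order}\label{character-section}
\subsection{The differential of a $\Z_p(1)$-torsor}
For a smooth analytic curve $Z$ over $C$, there is a $\Z_p$-linear Hodge--Tate map
$$H^1(Z,\Z_p(1))\to H^0(Z,\Omega^1),\qquad c\mapsto\omega_c.$$
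It is compatible with \'etale pullback, and it sends the Kummer class of a unit $f$ to $df/f$. If $Z$ is proper, its image spans $H^0(Z,\Omega^1)$ over $C$. See \cite[Theorem 3.20, Proposition 3.23, Lemma 3.24]{Sch}; the last assertion follows from the Hodge--Tate spectral sequence, as $H^2(Z,\mathcal O_Z)=0$.

In this section $Y$ is a smooth connected algebraic curve over $\overline K$.

\begin{lemma}\label{dense}
The forms $\omega_c$, for $c\in H^1(Y_C,\Z_p(1))$, form a Zariski dense subset of $H^0(\overline Y_C,\Omega^1(\partial Y))$. The class $c$ is unramified wherever $\omega_c$ has no pole. If $\iota$ is an involution of $Y$, the density statement also holds for the $(-1)$-eigenspaces of $\iota$.
\end{lemma}
\begin{proof}
Let $t$ be a parameter at a puncture, and $m\in\Z_p$ the residue of $c$ there. Then $c$ minus $m$ times the Kummer class of $t$ is unramified at the puncture. So $\omega_c-m\,dt/t$ is regular there, and $\omega_c$ is algebraic by GAGA. Every tuple of residues in $\Z_p$ with sum zero occurs. Together with the proper case, this shows that the $\omega_c$ span $H^0(\overline Y_C,\Omega^1(\partial Y))$. A spanning $\Z_p$-submodule is Zariski dense. For the last claim, apply $(1-\iota)/2$.
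\end{proof}

Fix $c$ such that $\omega=\omega_c$ is nonzero and has only simple zeros on $\overline Y_C$. Let $P$ be its set of poles. Fix a nonempty finite set $Z\subset\overline Y(C)\setminus P$ containing the zeros of $\omega$ and the set $\partial Y\setminus P$. For $x\in Z$, put $e_x=1+\operatorname{ord}_x\omega\in\{1,2\}$. Let $\chi_n$ be the character defined by $c\bmod p^n$.

\begin{lemma}\label{discs}
For $n\gg0$ there are pairwise disjoint open subsets $D_x\subset\overline Y^{\an}\setminus P$, for $x\in Z$, with the following properties.
\begin{enumerate}
\item A rational function $w_x$ defined over $\overline K$ identifies $D_x$ with $D$, and $\chi_n|_{D_x}$ with $\theta_{e_x}$.
\item The subset $B_x$ corresponding to $B$ contains $x$, and $D_x$ shrinks to $x$ as $n\to\infty$.
\item The sets $B_x$ and $D_x$ depend only on $\pm\omega$, $x$ and $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
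Choose a closed disc around $x$ which avoids $P$, with coordinate $\tau$, $|\tau|\leq1$, vanishing at $x$. On it, $\chi_n$ is the Kummer class of a unit $f_n$. We may assume that $f_{n+1}=f_ng_n^{p^n}$ and $f_n(x)=g_n(x)=1$. Any unit $g$ with $g(x)=1$ satisfies $|g-1|\leq|\tau|$. So on $|\tau|\leq|p|$ the functions $\log f_n$ converge to a function $h$, and $c$ is the Kummer class of $\exp(h)$. In particular $dh=\omega$ and $h(x)=0$.

Let $t$ be a rational function over $\overline K$ which is regular and \'etale at $x$, and let $e=e_x$. Write $h=b(t-t(x))^e+\cdots$, with $b\neq0$. Choose $\delta$ with $b\delta^e=\lambda^pp^{n-1}$, and put $w=(t-t(x))/\delta$. On the small disc $|w|\leq R$ around $x$,
$$u:=h/p^{n-1}=\lambda^pw^e(1+\epsilon),$$
where $\epsilon\to0$ uniformly as $n\to\infty$. For large $n$ we have $|u|\leq|\lambda|^{p-1/2}\leq|p|$. So $\chi_n$ is given there by the $p$-th roots of $\exp(u)$. Moreover,
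$$|\exp(u)-(1+\lambda^pw^e)|\leq\max\left(|u|^2,\ |\lambda|^pR^2|\epsilon|\right)<|\lambda|^p.$$
A function at distance less than $|\lambda|^p$ from $1$ is a $p$-th power. Hence $\chi_n=\theta_e$ on this disc.

Replacing $t(x)$ and $\delta$ by sufficiently close elements of $\overline K$ changes neither the discs nor the inequality. This gives (1) and (2). Near $x$, the sets $B_x$ and $D_x$ are defined by inequalities on $|h|$, which gives (3).
\end{proof}

\subsection{Vanishing outside the discs}
Fix $n$ as in Lemma \ref{discs}. Put $A_x=D_x\setminus B_x$, and
$$W=\overline Y^{\an}\setminus\Big(P\cup\bigcup_{x\in Z}B_x\Big).$$
This is a connected open subset of $Y^{\an}$, defined over a finite extension of $K$. Let $U$ be the affine algebraic curve obtained from $\overline Y\setminus P$ by removing the point $w_x=0$ from each $D_x$. Then $U^{\an}$ is covered by $W$ and the punctured discs $D_x^*$, and $W\cap D_x^*=A_x$.

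\begin{prop}\label{vanishing}
Let $\cN$ be an $\F$-local system on $W$ which is moderate on every $A_x$. Then $H^i(W,\chi_n^{\pm1}\otimes\cN)=0$ for $i=0,1$.
\end{prop}
\begin{proof}
Extend $\cN$ moderately over each $D_x^*$. By \ref{RET}, this gives a local system on $U_C$. Let $M=\chi_n^{\pm1}\otimes\cN$. By Lemma \ref{local-cohomology}, $H^0(A_x,M)=H^1(A_x,M)=0$. So $H^0$ vanishes on $W$ and on $U$, and Mayer--Vietoris gives
$$H^1(U,M)=H^1(W,M)\oplus\bigoplus_{x\in Z}H^1(D_x^*,M).$$
The left side has dimension $-\chi(U)\operatorname{rank}\cN$. The form $\omega$ has $2g(\overline Y)-2+|P|$ zeros, so
$$-\chi(U)=2g(\overline Y)-2+|P|+|Z|=\sum_{x\in Z}e_x.$$
By Lemma \ref{local-cohomology} again, the punctured discs account for the whole dimension.
\end{proof}

\section{Applications to lifting}\label{applications-section}
\subsection{Gauss sums and double covers}
We begin by choosing the data for the construction. Let $N$ be a prime such that
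\begin{equation}\label{N}
N\equiv3\bmod4,\qquad\left(\frac pN\right)=1,\qquad\left(\frac\ell N\right)=-1.
\end{equation}
There are infinitely many such primes, since $-1,p,\ell$ are independent modulo squares.

\begin{lemma}\label{gauss}
Let $b\in\Z_{(p)}/\Z$ have order $m=N\ell^t$, with $t\geq0$. Let $q=p^f$ satisfy $(q-1)b=0$. Then $g(b)\not\sim q^{1/2}$.
\end{lemma}
\begin{proof}
Write $\langle x\rangle$ for the fractional part and $\mathrm B(x)=\langle x\rangle-\frac12$. By Stickelberger's theorem \cite[\S6.2]{Was}, the $p$-adic valuations of the conjugates of $g(b)$ are the numbers $\sum_{j=0}^{f-1}\langle p^ju/m\rangle$, for $u\in(\Z/m)^\times$. If $g(b)\sim q^{1/2}$, then $\sum_j\mathrm B(p^ju/m)=0$ for every such $u$. Let $\varepsilon$ be the Legendre symbol mod $N$. As $\varepsilon(p)=1$, we obtain
$$S_t:=\sum_{u\in(\Z/m)^\times}\varepsilon(u)\mathrm B(u/m)=0.$$
By the distribution relation for $\mathrm B$, the same sum taken over all $u\in\Z/m$ equals $S_0$. Removing the multiples of $\ell$ gives $S_t=(1-\varepsilon(\ell))S_0=2S_0$ for $t\geq1$. But $NS_0=\sum_{u=1}^{N-1}\varepsilon(u)u$ has the parity of $N(N-1)/2$, which is odd. So $S_t\neq0$.
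\end{proof}

\begin{lemma}\label{double-cover}
Let $X/\overline K$ be a hyperbolic curve other than the thrice-punctured line. There is a connected \'etale double cover $\pi:Y\to X$, with involution $\iota$, and a class $c\in H^1(Y_C,\Z_p(1))$ with $\iota^*c=-c$, such that $\omega_c$ has only simple zeros on $\overline Y_C$, at least one of which lies in $Y$.
\end{lemma}
\begin{proof}
By Lemma \ref{dense}, it suffices to show that a general anti-invariant section of $\Omega^1(\partial Y)$ has these properties. Let $g$ be the genus of $\overline X$ and $d=|\partial X|$.

Suppose that $g=0$, so $d\geq4$. Place two punctures at $0$ and $\infty$, and take the cover $x=u^2$. The anti-invariant sections are
$$\frac{Q(u^2)\,du}{\prod_{b\in\partial X\setminus\{0,\infty\}}(u^2-b)},\qquad\deg Q\leq d-3.$$
A general one is regular and nonzero at $0$ and $\infty$, and has $2(d-3)>0$ simple zeros in $Y$.

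Suppose that $g\geq1$. Take the cover defined by a nonzero two-torsion class $\eta\in\operatorname{Pic}\overline X$. The anti-invariant sections are the sections of $L=K_{\overline X}+\partial X+\eta$, and $h^0(L)=g-1+d>0$.

We claim that the base divisor of $L$ is reduced. If it contained $2x$, Riemann--Roch would give $h^0(2x-\eta-\partial X)=2$. This forces $d=0$, so $g\geq2$, and $2x-\eta$ is the hyperelliptic class. Write this class as $x+x'$. Then $x-x'$ has class $\eta$, so $x\neq x'$, and $2x$ is linearly equivalent to $2x'$. Thus $2x$ is also the hyperelliptic class, and $\eta=0$, a contradiction.

By Bertini, a general divisor in $|L|$ is reduced. It has degree at least $d$, and it is not $\partial X$, since $K_{\overline X}+\eta$ is nontrivial. So it has a point in $X$.
\end{proof}

\subsection{Rank two}
We prove a statement stronger than part (1) of the theorems, which will be used for the other ranks.

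\begin{prop}\label{rank-two}
Let $X,Y,c$ be as in Lemma \ref{double-cover}, let $z\in Y(C)$ be a zero of $\omega_c$, and let $N$ satisfy \eqref{N}. Let $\Sigma\subset X(C)$ be a finite set not containing $\pi(z)$. Then there is an absolutely irreducible $\F$-local system $\bar V$ of rank two on $X_C$, and a connected open $X^\circ\subset X^{\an}$ defined over a finite extension of $K$, such that:
\begin{enumerate}
\item $\bar V|_{X^\circ}$ has no arithmetic lift;
\item $X^\circ$ is disjoint from a neighborhood of $\Sigma$ and of the branch points of $\overline Y\to\overline X$;
\item the local monodromy of $\bar V$ at these branch points has order at most two;
\item the projective monodromy group of $\bar V|_{X^\circ}$ has order divisible by $N$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Construction.} Apply Section \ref{character-section} to $c$, taking $Z$ to be the union of the zeros of $\omega_c$, the set $\partial Y\setminus P$, and $\pi^{-1}(\Sigma)$. Ramification points of $\overline Y\to\overline X$ lie in $Z$, since an anti-invariant form has no residue there. Fix $n\gg0$ and write $\chi=\chi_n$. As $p$ is odd, $\chi$ has a unique square root $\chi^{1/2}$ of $p$-power order. We have $\iota^*\chi=\chi^{-1}$.

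By Lemma \ref{discs}(3), $\iota$ permutes the discs and preserves $W$. Since $\iota z\neq z$, the map $\pi$ identifies $D_z$ with an open subset of $X^{\an}$.

Let $z_0\in D_z$ be the point $w_z=0$, and put $a=1/N$. Choose a character $\cK$ of order $N$ on $\overline Y\setminus\{z_0,\iota z_0\}$ with residue $a$ at $z_0$ and $-a$ at $\iota z_0$. This is possible because the residues sum to zero. Let
$$\bar L=\chi^{1/2}\otimes\cK\bmod\mathfrak m.$$
On $X^{\an}\setminus\pi(B_z)$ consider $\pi_*\bar L$, and on $\pi(D_z)$ consider $\overline\cW_a\otimes\chi^{-1/2}$. By \eqref{boundary} and \ref{tame}, both restrict on $\pi(A_z)$ to
$$(\chi^{1/2}\otimes\cK_a)\oplus(\chi^{-1/2}\otimes\cK_{-a}).$$
Glue them to obtain $\bar V$. It is algebraic by \ref{RET}, and absolutely irreducible by Proposition \ref{local-lifts}(1). Set $X^\circ=\pi(W)\cup\pi(D_z)$. Property (2) holds by the choice of $Z$, and (3) holds because $\bar L$ is unramified at the ramification points of $\overline Y\to\overline X$. Property (4) can be seen on $\pi(A_z)$.

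\emph{A lift on $W$.} Suppose that $V$ is an arithmetic lift of $\bar V|_{X^\circ}$. Fix an extension of $V[1/\ell]$ to $X^\circ_K$, with $K$ so large that $Y$, $\iota$, the discs and the characters above are defined over $K$.

On $W$ we have $\pi^*\bar V=\bar L\oplus\iota^*\bar L$, and $\bar L\otimes\iota^*\bar L^{-1}$ is $\chi$ times a moderate character. By Proposition \ref{vanishing} and Lemma \ref{split}, there is a unique decomposition $\pi^*V|_W=L\oplus L'$ lifting this one. After enlarging $K$, it is defined on $W_K$. By uniqueness, $\iota^*L=L'$. So the character $M=L\otimes (L')^{-1}$ of $\pi_1(W_K)$ satisfies $\iota^*M\simeq M^{-1}$.

The character $M^{p^n}$ is moderate. It therefore extends over the punctured discs $D^*_{x,K}$, and by \ref{RET} it comes from the algebraic curve $U_K$. Enlarge $K$ so that there is a point $y\in A_z(K)$. Lemma \ref{rank-one}, applied to $M^{p^n}$ and the points $y$ and $\iota y$, shows that $M_y\otimes M_{\iota y}^{-1}=M_y^2$ has finite order. Hence
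\begin{equation}\label{finite-order}
M_y\text{ has finite order.}
\end{equation}

\emph{The same lift on $D_z$.} The local system $\pi^*V\otimes\chi^{1/2}$ on $D_z$ is an arithmetic lift of $\overline\cW_a$. By Proposition \ref{local-lifts}, after inverting $\ell$ it is geometrically isomorphic to $\cW_b$, where $b$ has order $N\ell^t$ for some $t\geq0$. Enlarge $K$ so that $\cW_b$ is defined on $D_K$. It is geometrically absolutely irreducible. So by Schur's lemma and \ref{galois}, the two local systems on $D_K$ differ by a character of $G_K$.

This twist does not affect the ratio of the two summands on the annulus. By \eqref{boundary},
$$M|_{A_{z,K}}\simeq\theta_2\otimes\cK_{2b}\otimes\gamma^{\deg},\qquad\gamma\sim q^{1/2}/g(b).$$
By Lemma \ref{gauss}, $\gamma$ is not a root of unity. This contradicts \eqref{finite-order}, and proves (1).
\end{proof}

\subsection{Other ranks}
To increase the rank, we add a character of much larger $p$-power order.

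\begin{prop}\label{higher-rank}
Let $X/\overline K$ satisfy $\chi(X)\leq-2$, let $r\geq2$, and let $N$ satisfy \eqref{N}. Then $X_C$ carries an absolutely irreducible $\F$-local system of rank $r$ with no arithmetic lift, whose projective monodromy group has order divisible by $N$.
\end{prop}
\begin{proof}
Let $X^+=\overline X$ if $X$ has exactly one puncture, and $X^+=X$ otherwise. Then $\chi(X^+)\leq-2$, and $\Omega^1(\partial X^+)$ is base point free. Apply Lemma \ref{double-cover} to $X^+$. We may choose the zero $z$ with $\pi(z)\in X$: if $X^+\neq X$, there are zeros above $2g-2\geq2$ points of $X^+$.

By Bertini and Lemma \ref{dense}, there is a class $c'$ on $X^+_C$ whose form has a pole at each point of $\partial X^+$, has only simple zeros, and does not vanish at $\pi(z)$. It has at least two zeros $x_1,x_2$. Let $Z$ be the union of its zeros and $X^+\setminus X$.

We construct, by induction on $r$, an absolutely irreducible $\bar V_r$ of rank $r$ on $X^+_C$ and a connected open $X_r^\circ$, disjoint from a neighborhood of $Z$, which satisfy (1) and (4) of Proposition \ref{rank-two}. This suffices, since $X_r^\circ\subset X^{\an}$. For $r=2$, use that proposition with $\Sigma=Z$.

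Given $\bar V_r$, apply Section \ref{character-section} to $(X^+,c',Z)$. Take $n$ so large that each $D_x$ is disjoint from $X_r^\circ$ and $\bar V_r$ is constant on it. Then $X_r^\circ\subset W$. Write $\chi=\chi_n$.

The groups $H^1(D,\theta_2^{\pm1})$, with coefficients in $\F$, are nonzero. Indeed, $H^1(D^*,\theta_2^{\pm1})$ has dimension two, and being unramified at $0$ is one linear condition. So there are non-split extensions
$$0\to\chi\to E_1\to\F\to0\ \text{ on }D_{x_1},\qquad 0\to\F\to E_2\to\chi\to0\ \text{ on }D_{x_2}.$$
They split on the annuli $A_{x_i}$, by Lemma \ref{local-cohomology}. Define $\bar V_{r+1}$ by gluing $E_i\oplus\F^{r-1}$ on $D_{x_i}$ to $\bar V_r\oplus\chi$ on the complement $\Omega$ of $B_{x_1}\cup B_{x_2}$.

The local system $\bar V_r$ stays absolutely irreducible on $\Omega$, since it is constant on the two discs. So a proper nonzero subsystem of $\bar V_{r+1}$, over any extension of $\F$, restricts on $\Omega$ to $\bar V_r$ or to $\chi$. In the first case it splits $E_1$, and in the second it splits $E_2$. Thus $\bar V_{r+1}$ is absolutely irreducible.

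Put $X_{r+1}^\circ=W$. By Proposition \ref{vanishing} and Lemma \ref{split}, an arithmetic lift of $\bar V_{r+1}|_W=\bar V_r\oplus\chi$ has a summand which is an arithmetic lift of $\bar V_r|_W$. Restricting to $X_r^\circ$ gives a contradiction. Property (4) is inherited from $\bar V_r$.
\end{proof}

\begin{prop}\label{rank-four}
The conclusion of Proposition \ref{higher-rank} holds for $X=\PP^1\setminus\{0,1,\infty\}$ and $r=4$.
\end{prop}
\begin{proof}
Let $X'=\PP^1\setminus\{0,\pm1,\infty\}$, and let $\varphi:X'\to X$ be the map $u\mapsto u^2$, with involution $\sigma$. Apply Proposition \ref{rank-two} to $X'$, using the double cover branched at $0$ and $\infty$. We obtain a local system $\bar V$, with local monodromy of order prime to $p$ at $0$ and $\infty$, and an open set $X'^\circ$ avoiding a neighborhood of these points.

Let $c'$ be the Kummer class of $(u-1)/(u+1)$. Then $\sigma^*c'=-c'$, and $\omega_{c'}$ has no zeros. Apply Section \ref{character-section} to $c'$ with $Z=\{0,\infty\}$. For $n\gg0$ we have $X'^\circ\subset W$, and both $\bar V$ and $\sigma^*\bar V$ are moderate on $A_0$ and $A_\infty$. Set $\bar V'=\varphi_*(\bar V\otimes\chi_n^{1/2})$, so that
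$$\varphi^*\bar V'=(\bar V\otimes\chi_n^{1/2})\oplus(\sigma^*\bar V\otimes\chi_n^{-1/2}).$$
The two summands are absolutely irreducible, and they are not isomorphic on $A_0$. So $\bar V'$ is absolutely irreducible. Its projective monodromy group has order divisible by $N$. By Proposition \ref{vanishing} and Lemma \ref{split}, an arithmetic lift of $\bar V'$ would give one of $\bar V\otimes\chi_n^{1/2}$ on $W$. Untwisting and restricting to $X'^\circ$ contradicts Proposition \ref{rank-two}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main-local}]
Geometric fundamental groups in characteristic zero do not change under extension of algebraically closed fields. So Propositions \ref{rank-two}, \ref{higher-rank} and \ref{rank-four} give the representations in Theorem \ref{main-local}. Letting $N$ vary, we obtain projective images of unbounded order, and hence infinitely many representations up to twist.

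Now let $k$ be finitely generated, and choose an odd prime $p\neq\ell$. As $\Q_p$ has infinite transcendence degree over $\Q$, the field $k$ embeds in a finite extension $K$ of $\Q_p$. A representation of $\pi_1(X_{\bar k})=\pi_1(X_{\overline K})$ which is arithmetic over $k$ is arithmetic over $K$. So Theorem \ref{main} follows from Theorem \ref{main-local}.
\end{proof}

\subsection{Sharpness and remaining cases}
\begin{example}\label{tripod}
Let $X=\PP^1\setminus\{0,1,\infty\}$ over a finitely generated field of characteristic zero, and let $\bar\rho$ be irreducible of rank two. In a suitable basis, the standard generators $\gamma_0,\gamma_1$ act by matrices
$$\begin{pmatrix}a&1\\0&a'\end{pmatrix},\qquad\begin{pmatrix}b&0\\c&b'\end{pmatrix}.$$
Take Teichm\"uller lifts of $a,a',b,b'$. Then lift $c$ so that the eigenvalues of $\gamma_0\gamma_1$ are Teichm\"uller lifts as well. The resulting representation is determined by the characteristic polynomials of $\gamma_0$, $\gamma_1$ and $\gamma_0\gamma_1$. Their roots are roots of unity, so an open subgroup of the Galois group fixes its isomorphism class. It is therefore arithmetic \cite[\S3.1]{Litt}. Compare \cite[Theorem B]{EK}.
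\end{example}

Thus the problem is completely settled in rank two. We have not treated all ranks on the two types of curve with $\chi(X)=-1$, nor the cases $p=2$ and $p=\ell$ of Theorem \ref{main-local}. Also, the field over which our $\bar\rho$ extends to the arithmetic fundamental group depends on $\ell$. So our examples do not decide the variant of the problem in which the base field and the rank are fixed and $\ell\to\infty$.

Finally, Proposition \ref{rank-two} shows that allowing a lift to ramify at finitely many suitable points, fixed in advance, does not help. A new puncture inside $\pi(B_z)$, however, would destroy the rigidity on which the argument rests.

\begin{question}
Let $X$ be a curve over a number field. Does every irreducible mod $\ell$ local system on $X_{\overline\Q}$ have an arithmetic lift on some dense open subset?
\end{question}

\end{document}
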